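# Fargues–Scholze parameters of Yu's supercuspidals via the Brauer homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cotner and Feng have compared the Fargues–Scholze parameters of Yu's cuspidal representations with Kaletha's parameters. We give a short proof of their theorem. Instead of computing the Tate cohomology of representations, we restrict the idempotents of Yu's types to fixed-point subgroups. The argument applies to every irreducible representation containing such a type, so cuspidality plays no role in the induction.

## 1. Introduction

This paper gives a new proof of the main theorem of [CF26b]. From that paper and its companions [CF26a, Cot26] we take the definitions needed for the statement and the strategy described in §1.2, but we assume none of their results.

Let $F$ be a non-archimedean local field of residue characteristic $p\neq2$, and let $G$ be a connected reductive $F$-group which splits over a tame extension. The letter $\ell$ always denotes a prime different from $p$.

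### 1.1. The main theorems

Let $k\in\{\overline{\mathbf Q}_\ell,\overline{\mathbf F}_\ell\}$. Let $\Psi$ be a normalized irreducible Yu datum over $k$, and let $\pi(\Psi)$ be the representation given by the twisted Yu construction [Yu01, FKS23]. Following Kaletha, [CF26a, §7.2] attaches to $\Psi$ a maximal torus $T$, an inertial parameter $\rho_I^{\rm Kal}(\Psi)$ and, if $\Psi$ is non-singular, a full parameter $\rho^{\rm Kal}(\Psi)$. These are recalled in §7.1.

Let $T_0$ be the maximal unramified subtorus of $T$, let $M=Z_G(T_0)$, and let $n$ be the ramification degree of the splitting field of $T\cap M_{\rm der}$. We consider two hypotheses.

- **(A)** $p$ does not divide $[F(\mu_n):F]$.
- **(B)** $p$ does not divide the order of the absolute Weyl group of $G$.

Put $X=X_*(T/Z(M)^\circ_{\rm red})_{I_F}$ and $X_{\rm ad}=X_*(T/Z(M))_{I_F}$. Let $N$ be the least positive integer for which the map
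$$\mathrm H^1(W_F/I_F,\operatorname{Hom}(X_{\rm ad},k^\times))\to \mathrm H^1(W_{F_N}/I_F,\operatorname{Hom}(X,k^\times))$$
vanishes, where $F_N/F$ is unramified of degree $N$.

**Theorem 1.1.1** (Cotner–Feng). *Assume (A) or (B), and put $\pi=\pi(\Psi)$.*

1. *We have $\rho^{\rm FS}(\pi)|_{I_F}\sim\rho_I^{\rm Kal}(\Psi)$. The reduced connected centralizer $S_\Psi$ of this inertial parameter is a torus if and only if $\Psi$ is non-singular.*
2. *If $\Psi$ is non-singular, then $\rho^{\rm FS}(\pi)|_{W_{F_N}}\sim\rho^{\rm Kal}(\Psi)|_{W_{F_N}}$. Moreover, the two parameters have representatives which agree on $I_F$ and induce the same action of $W_F$ on $S_\Psi$.*
3. *The parameter $\rho^{\rm FS}(\pi)$ is irreducible if and only if $\Psi$ is non-singular.*

If $T$ is maximally unramified in $G$, then $M=T$ and $N=1$. Case (A) contains [CF26b, Theorem 10.1.1]. Under (B), every irreducible cuspidal representation is some $\pi(\Psi)$ by [Fin21, Fin22] and [Kal19, Lemma 3.7.2], so case (B) is [CF26b, Theorem 1.1.1]. We treat both cases because (B) does not imply (A): consider $\operatorname{Res}_{E/\mathbf Q_3}\mathrm{SL}_2$ with $E$ totally ramified of degree $7$.

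We deduce Theorem 1.1.1 from the following statement, which has no cuspidality hypothesis.

**Theorem 1.1.2** (Theorem 6.1.1). *Assume (A) or (B). If an irreducible complex representation of $G(F)$ contains one of Yu's types, then its Fargues–Scholze parameter agrees with the parameter of a torus-character pair attached to the type, up to multiplying the image of Frobenius by an element of the connected centralizer of inertia.*

### 1.2. Related work

The deep inputs are those of [CF26b]: the construction of Fargues–Scholze [FS], Scholze's independence of $\ell$ [Sch26], Feng's modular functoriality [F24], which builds on Treumann–Venkatesh [TV16], and the finiteness theorem of [DHKM24].

The shape of the induction is due to Cotner and Feng. One makes an unramified base change of large prime degree, and then descends to the centralizer of an element of large prime order. When the torus has become totally ramified, it suffices to compute on wild inertia, which is done by base change of small degree. Lemma 3.1.3 and the use of large torsion in tori also come from their work.

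Dat–Lanard [DL] earlier used congruences at varying primes to constrain Fargues–Scholze parameters. Depth-zero parameters are computed in [Ete23, Fu26, Cot26], and certain toral ones in [F24].

### 1.3. Discussion of the proofs

Three changes account for the simplification.

First, we use modular functoriality for Bernstein centers. It concerns the Brauer homomorphism, which is restriction of functions to a fixed-point subgroup. The idempotent of a type is the product of a normalized Weil–Heisenberg character and the idempotent of a Lusztig series. The first factor restricts to a normalized character by Lemma 5.4.1, which combines Howe's expansion of Weil operators with an idea from Dade's theory of endo-permutation modules. The restriction of the second factor is known [BM89, BDR17]. This replaces the Tate cohomology calculations of [CF26b, §§5–7].

Second, we induct over all representations containing a type. For descent we only need some Tate cohomology group to be nonzero. One nonzero character value shows this, as in Brauer's second main theorem. Hence we need neither modular covers [CF26b, §8 and Appendix B] nor Lusztig series for disconnected groups [Cot26].

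Third, we characterize the relevant L-embedding on inertia by a property that is visibly preserved in the induction (Lemma 4.2.2). Thus we need no functoriality theorem for Kaletha's parameters, nor the characterization in [CF26a]. The twisting character of [FKS23] enters only in the final translation.

### 1.4. Outline of the paper

In §2 we fix notation and state background results. In §3 we study congruences of L-parameters, and in §4 we recall modular functoriality. In §5 we apply the Brauer homomorphism to Yu's types. The induction is carried out in §6, and Theorem 1.1.1 is deduced in §7.

## 2. Notation and conventions

### 2.1. Local fields and tori

The residue field of $F$ is $\mathbf F_q$, and $P_F\subset I_F\subset W_F$ are the wild inertia, inertia and Weil groups. Fix a Frobenius lift $\mathrm{Fr}$ and a lift $\gamma\in I_F$ of a generator of $I_F/P_F$ with $\mathrm{Fr}^{-1}\gamma\,\mathrm{Fr}=\gamma^q$. We abbreviate $G(F)_{x,r}$ to $G_{x,r}$.

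For a character $\theta$ of a tame torus $T(F)$, let ${}^L\theta$ be its parameter. The corresponding cohomology class is trivial on $I_F$ (resp. $P_F$) if and only if $\theta$ is trivial on the parahoric subgroup $T(F)_0$ (resp. on $T(F)_{0+}$). Moreover $T(F)/T(F)_0=(X_*(T)_{I_F})^{\rm Fr}$. See [Yu09, KP23].

### 2.2. Dual groups and coefficients

We write $\sim$ for $\widehat G$-conjugacy. Images of parameters are taken in $\widehat G\rtimes W_0$, where $W_0$ is the image of $W_F$ in the automorphisms of the based root datum. We often use that a prime $\ell>\operatorname{rk}G+1$ divides the order of no finite subgroup of $\mathrm{GL}_{\operatorname{rk}G}(\mathbf Z)$.

Fix an isomorphism $\mathbf C\cong\overline{\mathbf Q}_\ell$ for each $\ell$, and use positive square roots of residue cardinalities. For parameters over $\overline{\mathbf Z}_\ell$ or $\overline{\mathbf F}_\ell$, we write $\varphi\equiv\varphi'$ if their reductions have conjugate semisimplifications. A superscript $(\ell)$ denotes the twist of an $\overline{\mathbf F}_\ell$-valued function or representation by $a\mapsto a^\ell$.

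### 2.3. The Fargues–Scholze correspondence

We write $\rho=\rho^{\rm FS}$. It is defined by a map from the excursion algebra $\mathrm{Exc}$ to the Bernstein center over $\mathbf Z_\ell[\sqrt q]$, so it commutes with reduction modulo $\ell$. A semisimple parameter on which $\mathrm{Exc}$ takes integral values has a $\overline{\mathbf Z}_\ell$-valued representative, which we use tacitly. We need the following results.

- **(FS1)** [FS, Theorem I.9.6]. The map $\rho$ is the usual correspondence for tori. It is compatible with twists, central characters, parabolic induction, products, Weil restriction, and maps inducing isomorphisms of adjoint groups.
- **(FS2)** [Sch26, Theorem 1.1]. For complex representations, $\rho$ does not depend on $\ell$.
- **(FS3)** [DHKM24, Theorem 1.2 and its proof]. Let $\mathcal O$ be the ring of integers in a finite extension of $\mathbf Q_\ell(\sqrt q)$. A finitely generated smooth $\mathcal O[G(F)]$-module is admissible over the image of $\mathrm{Exc}_{\mathcal O}$ in its endomorphism ring, and this image is a finitely generated $\mathcal O$-algebra.

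### 2.4. Finite reductive groups

Let $\mathsf G$ be connected reductive over $\mathbf F_q$; our reference is [DM91]. A *series* $\mathcal X$ is a rational Lusztig series, viewed both as a set of irreducible representations and as a set of torus-character pairs $(\mathsf T,\vartheta)$. We write $e_{\mathcal X}$ for its idempotent.

If $\mathcal X$ corresponds to a semisimple element $t$ of the dual group, then its pairs correspond to the maximal tori of $Z(t)^\circ$. Its *order* is the order of $t$, or of any $\vartheta$. Series are compatible with Harish-Chandra induction, and with twisting by characters trivial on unipotent elements. The regular character is a combination of the $R_{\mathsf T}\vartheta$, so every nonzero representation pairs nontrivially with one of them.

Suppose that $\mathcal X$ has order prime to $\ell$. Let $b_{\mathcal X}$ be the sum of the idempotents of the series with prime-to-$\ell$ part $\mathcal X$.

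- **(L1)** [BM89]. The idempotent $b_{\mathcal X}$ has coefficients in $\overline{\mathbf Z}_\ell$.
- **(L2)** (Hiss). A simple $\overline{\mathbf F}_\ell$-module on which $b_{\mathcal X}\neq0$ is a quotient of a lattice in a member of $\mathcal X$. Indeed, its projective cover pairs nontrivially with some $R_{\mathsf T}\vartheta$. Replacing $\vartheta$ by its prime-to-$\ell$ part does not change $R_{\mathsf T}\vartheta$ on $\ell$-regular elements, so it does not change the pairing.
- **(L3)** [BDR17, Theorem 4.14, for $\mathsf G\rtimes\langle\sigma\rangle$]. Let a group $\langle\sigma\rangle$ of order $\ell$ act on $\mathsf G$, preserving $\mathcal X$, with $\mathsf H=\mathsf G^\sigma$ connected. Modulo $\ell$, the restriction of the function $b_{\mathcal X}$ to $\mathsf H(\mathbf F_q)$ is $\sum b_{\mathcal Y}$. The sum is over the series $\mathcal Y$ of order prime to $\ell$ whose pairs $(\mathsf S,\eta)$ satisfy $(Z_{\mathsf G}(\mathsf S),\eta^+)\in\mathcal X$. Here $\eta^+$ is the unique $\sigma$-invariant extension of $\eta$ of order prime to $\ell$.

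## 3. Generalities on L-parameters

In this section we isolate the information about a parameter which survives both unramified deformation and congruence modulo a large prime.

### 3.1. Congruences

**Definition 3.1.1.** For parameters over an algebraically closed field, write $\varphi\approx\varphi'$ if, after conjugation, $\varphi|_{I_F}=\varphi'|_{I_F}$ and $\varphi'(\mathrm{Fr})\in Z_{\widehat G}(\varphi(I_F))^\circ\,\varphi(\mathrm{Fr})$.

This is an equivalence relation, and it is preserved by L-homomorphisms.

**Lemma 3.1.2.** *Let $\varphi,\varphi'$ be parameters over $\overline{\mathbf Z}_\ell$.*

1. *If $\varphi\equiv\varphi'$, then $\varphi|_{P_F}\sim\varphi'|_{P_F}$.*
2. *If $\varphi(I_F)$ and $\varphi'(I_F)$ have finite order prime to $\ell$, then $\varphi\approx\varphi'$ holds over $\overline{\mathbf Q}_\ell$ if and only if it holds over $\overline{\mathbf F}_\ell$.*
3. *A parameter over $\overline{\mathbf F}_\ell$ whose inertial image has order prime to $\ell$ is $\approx$ its semisimplification.*

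*Proof.* We use two facts from [DHKM25, Appendix A] about homomorphisms from a finite group of order prime to $\ell$ into ${}^LG(\overline{\mathbf Z}_\ell)$. First, conjugacy over $\overline{\mathbf Z}_\ell$, over $\overline{\mathbf Q}_\ell$ and over $\overline{\mathbf F}_\ell$ are equivalent. Second, the centralizer $C$ is smooth, and $C/C^\circ$ is finite and constant.

Such homomorphisms have semisimple reduction, so (1) follows. In (2) we may assume $\varphi|_{I_F}=\varphi'|_{I_F}$. Both relations then say that $\varphi(\mathrm{Fr})$ and $\varphi'(\mathrm{Fr})$ are conjugate under $C/C^\circ$ in the finite set $(C/C^\circ)\varphi(\mathrm{Fr})$.

In (3), the semisimplification is a limit under a cocharacter $\mu$. By coprimality, the inertial image lies in a Levi factor of the parabolic defined by $\mu$. We may therefore take $\mu$ to centralize it. The limit of the image of $\mathrm{Fr}$ then stays in the same closed coset of the connected centralizer. ∎

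**Lemma 3.1.3.** *Suppose $\widehat G\rtimes W_0$ has a faithful complex representation of dimension at most $D$. For a semisimple complex parameter $\varphi$, every prime dividing $|\varphi(I_F)|$ divides $p(q^{D!}-1)$.*

*Proof.* The element $\varphi(\gamma)$ has finite order, and its eigenvalues are permuted by the $q$th power map. ∎

### 3.2. Deformation and lifting

Call a complex representation *everywhere integral* if it has a stable admissible $\overline{\mathbf Z}_\ell$-lattice for every $\ell\ne p$.

**Lemma 3.2.1.** *Let $e$ be an idempotent of the Hecke algebra supported on a compact subgroup. If $\pi$ is an irreducible complex representation with $e\pi\ne0$, then there is an everywhere integral irreducible $\pi'$ with $e\pi'\neq0$ and $\rho(\pi')\approx\rho(\pi)$.*

*Proof.* Twist the cuspidal support of $\pi$ by an unramified character, so that its central character has finite order. This does not change the restriction of its parabolic induction to a compact subgroup. Hence some constituent $\pi'$ of the new induction has $e\pi'\neq0$. It is everywhere integral because its cuspidal support is [DHKM24, Corollary 1.6]. By (FS1), the twist multiplies the image of Frobenius by an element of a torus centralizing inertia. ∎

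**Lemma 3.2.2.** *Let $L$ be an $\mathcal O$-lattice with a smooth action of a compact open subgroup $K$, and put $\mathcal M=\text{c-Ind}_K^{G(F)}L$. Let $\varphi$ be a parameter over $\overline{\mathbf F}_\ell$ at which the annihilator of $\mathcal M$ in $\mathrm{Exc}_{\mathcal O}$ vanishes. Then there is an irreducible $\overline{\mathbf Q}_\ell$-representation $\Pi$ with $\operatorname{Hom}_K(L,\Pi)\ne0$ and $\rho(\Pi)\equiv\varphi$.*

*Proof.* The image $A$ of $\mathrm{Exc}_{\mathcal O}$ in $\operatorname{End}\mathcal M$ is flat over $\mathcal O$, and is of finite type by (FS3). So the point $\varphi$ of $A$ lifts to a $\overline{\mathbf Z}_\ell$-point. For small open $U$, the $A$-module $\mathcal M^U$ is finite and faithful. Thus $\mathcal M\otimes_A\overline{\mathbf Q}_\ell$ is nonzero, and we take $\Pi$ to be an irreducible quotient of it. ∎

## 4. Modular functoriality and L-homomorphisms

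In this section we state Feng's theorem and determine its effect on parameters which factor through tori.

### 4.1. Recollections on modular functoriality

Let $\sigma$ be an automorphism of $G$ of order $\ell$ with $H=G^\sigma$ connected reductive. Let $U\subset G(F)$ be a $\sigma$-stable open pro-$p$ subgroup, and give $U$ and $U^\sigma$ volume $1$. For Hecke algebras over $\overline{\mathbf F}_\ell$, restriction of functions defines the *Brauer homomorphism* [TV16]
$$\mathrm{Br}:\mathcal H(G,U)^\sigma\to\mathcal H(H,U^\sigma).$$
It is multiplicative because $(G(F)/U)^\sigma=H(F)/U^\sigma$, and free $\sigma$-orbits contribute zero to a convolution. By coprime action, the $\sigma$-stable double cosets of $U$ correspond bijectively to the double cosets of $U^\sigma$. Hence $\mathrm{Br}$ is surjective, and its kernel consists of the traces $\sum_i\sigma^if$.

**Theorem 4.1.1** (Feng). *There is an L-homomorphism $\psi:{}^LH\to{}^LG$ over $\overline{\mathbf F}_\ell$ with the following properties.*

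1. *For $z\in\mathrm{Exc}_{\overline{\mathbf F}_\ell}$, let $z^\natural$ be the product of the $\ell$ conjugates under $\sigma$ of its image in $\mathcal H(G,U)$. For every irreducible $\overline{\mathbf F}_\ell$-representation $\pi$ of $H(F)$, the element $\mathrm{Br}(z^\natural)$ acts on $(\pi^{(\ell)})^{U^\sigma}$ by $z(\psi\circ\rho(\pi))^\ell$.*
2. *If $G=\operatorname{Res}_{E/F}H_E$ and $\sigma$ generates $\operatorname{Gal}(E/F)$, then $\psi$ induces restriction of parameters to $W_E$.*
3. *The restriction of $\psi$ to $\widehat H\rtimes I_F$ is unchanged by unramified extension of $F$. If $\sigma$ is inner, then $\psi$ is conjugate to the $\ell$th power map on the dual maximal torus.*

Part (1) is the commutative square of Bernstein centers in [F24, §§1.4 and 9], with its Frobenius normalization written out. For (2), see [F24, Proposition 7.5.2]. For (3), see [F24, Lemmas 7.3.1 and 6.5.2, Example 4.5.3].

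**Corollary 4.1.2.** *Let $e$ be a $\sigma$-invariant, $U$-bi-invariant, $\overline{\mathbf Z}_\ell$-valued idempotent supported on a compact open subgroup $K$. Below, $\Pi$ denotes an irreducible $\overline{\mathbf Q}_\ell$-representation of $G(F)$ with $e\Pi\neq0$, and $\pi$ denotes an irreducible $\overline{\mathbf F}_\ell$-representation of $H(F)$ with $\mathrm{Br}(e)\pi^{(\ell)}\ne0$.*

1. *For every $\pi$ there is a $\Pi$ with $\rho(\Pi)\equiv\psi\circ\rho(\pi)$.*
2. *Suppose $\sigma$ is conjugation by $s\in G(F)$ of order $\ell$. If $\Pi$ has a stable lattice $\Lambda$ with $e\Lambda$ not projective over $\langle s\rangle$, then there is a $\pi$ with $\rho(\Pi)\equiv\psi\circ\rho(\pi)$.*

*Proof.* (1) If $ze=0$, then $\mathrm{Br}(z^\natural)\mathrm{Br}(e)=0$, so $z$ vanishes at $\psi\circ\rho(\pi)$. Apply Lemma 3.2.2 to the lattice spanned by the $K$-translates of $e$.

(2) Let $Y$ be the quotient of the $s$-invariants in $\Lambda^U\otimes\overline{\mathbf F}_\ell$ by the image of $\sum_is^i$. The algebra $\mathcal H(G,U)^\sigma$ acts on $Y$, and traces act by zero. So $Y$ is an $\mathcal H(H,U^\sigma)$-module. The hypothesis on $e\Lambda$ says that $\mathrm{Br}(e)Y\neq0$.

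Choose a simple subquotient of $Y$ on which $\mathrm{Br}(e)\ne0$, and write it as $(\pi^{(\ell)})^{U^\sigma}$. Since $\sigma$ is inner, $z^\natural=z^\ell$ acts on $Y$ by the reduction of $z(\rho(\Pi))^\ell$. Now use Theorem 4.1.1(1). ∎

### 4.2. L-embeddings of tori

Let $T\subset G$ be a tame maximal torus, with $T_0$ and $M$ as in §1.1. Put $\widehat S=(\widehat T^{I_F})^\circ_{\rm red}$, so that $\widehat M=Z_{\widehat G}(\widehat S)$.

Let $j_T:{}^LT\to{}^LG$ be the embedding of [LS87, §2.6] for minimally ramified $\chi$-data. Thus $\chi_\alpha$ is trivial, unramified or tame according as $\alpha$ is asymmetric, unramified symmetric or ramified symmetric. We form it using a Borel subgroup inside an $I_F$-stable parabolic with Levi factor $M$. Then $\widehat M$ is a standard Levi, stable under the pinned action of $I_F$. Put
$$\varphi_\theta=j_T\circ{}^L\theta.$$
The embedding is built from Tits lifts and roots of unity of $2$-power order. So if $\ell>\operatorname{rk}G+1$ and $\theta|_{T(F)_0}$ has order prime to $\ell$, then so does $\varphi_\theta(I_F)$.

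**Lemma 4.2.1.** *The auxiliary choices in $j_T$ can be made so that $j_T(1\rtimes w)=1\rtimes w$ for $w\in P_F$ and $j_T(1\rtimes\gamma)\in\widehat M_{\rm der}\rtimes\gamma$.*

*Proof.* We have $j_T(1\rtimes w)=r(w)n(w)\rtimes w$, where $n(w)$ is a Tits lift and $r(w)$ is a product over the orbits of $W_F\times\{\pm1\}$ on the roots. Both are trivial on $P_F$ by tameness. For $w\in I_F$, the element $n(w)$ and the factors coming from roots of $M$ lie in $\widehat M_{\rm der}$.

A root $\alpha$ outside $M$ is nontrivial on $T_0$, so it is not ramified symmetric. Choose representatives for $W_{F_{\pm\alpha}}\backslash W_F$ in the sets $\mathrm{Fr}^aI_F$, where $0\le a<f(F_{\pm\alpha}/F)$. Then for $w\in I_F$, the formula of [LS87, §2.5] evaluates the unramified character $\chi_\alpha$ only on inertia. The gauge defined by these representatives and the gauge defined by the Borel subgroup are both $I_F$-invariant on this orbit, so the change of gauge is also trivial on $I_F$. Hence this orbit contributes $1$. ∎

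**Lemma 4.2.2.** *Work in characteristic $0$ or $\ell>\operatorname{rk}G+1$. Let $j:{}^LT\to{}^LG$ be an L-embedding which agrees with $j_T$ on $\widehat T\rtimes P_F$. If $\widehat M_{\rm der}\,j(1\rtimes\gamma)$ contains a conjugate of $1\rtimes\gamma$, then $j$ and $j_T$ are $\widehat T$-conjugate on $\widehat T\rtimes I_F$.*

*Proof.* Write $j=c\cdot j_T$ for a tame cocycle $c$. By Lemma 4.2.1, some element of $\widehat M_{\rm der}\,c(\gamma)\rtimes\gamma$ is conjugate to $1\rtimes\gamma$. This element is semisimple, so it is $\widehat M$-conjugate to some $t\rtimes\gamma$ with $t\in\widehat T$.

The semisimple classes in $\widehat G\rtimes\gamma$ are the orbits of the $\gamma$-fixed Weyl group on the coinvariants of $\widehat T$ for the pinned action. So $t$ is trivial in these coinvariants, and therefore $c(\gamma)$ is trivial in $(\widehat M/\widehat M_{\rm der})_\gamma$.

Now use the action of $\gamma$ coming from $T$. It has finitely many fixed points on the torus $\widehat T\cap\widehat M_{\rm der}$, so $1-\gamma$ is surjective there. Thus $\widehat T_\gamma=(\widehat M/\widehat M_{\rm der})_\gamma$, and $c|_{I_F}$ is a coboundary. ∎

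**Corollary 4.2.3.**

1. *If $E/F$ is unramified, then $j_T$ and $j_{T_E}$ are $\widehat T$-conjugate on $\widehat T\rtimes I_F$.*
2. *Let $\sigma$ be conjugation by $s\in T_0(F)$ of order $\ell>\operatorname{rk}G+1$. For $\eta:T(F)\to\overline{\mathbf F}_\ell^\times$, let $\varphi^H_\eta$ be the parameter formed in $H=Z_G(s)$. Then $\psi\circ\varphi_\eta^H\sim\varphi_\theta$ for some $\theta$ which agrees with $\eta^\ell$ on $T(F)_0$.*

*Proof.* Part (1) is immediate from the two lemmas.

For (2), we first claim that $\psi|_{1\rtimes I_F}$ is conjugate to the inclusion of $1\rtimes I_F$. After an unramified extension, $G$ and $H$ are quasi-split, so their trivial representations have unramified parameters by (FS1). Since $\mathrm{Br}$ preserves total integrals, Theorem 4.1.1(1) gives $\psi\circ\rho(\mathbf 1_H)\equiv\rho(\mathbf 1_G)$. The group $\psi(1\rtimes I_F)$ normalizes the maximal torus $\psi(\widehat T)$, so it has order prime to $\ell$ and is already semisimple. This proves the claim.

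After conjugation, Theorem 4.1.1(3) gives $\psi(j_T^H(t\rtimes w))=j(t^\ell\rtimes w)$ for an L-embedding $j$ which agrees with $j_T$ on $\widehat T$. The map $\psi$ carries $Z_{\widehat H}(\widehat S)_{\rm der}$ into $\widehat M_{\rm der}$. By the claim and Lemma 4.2.1 for $H$, the embedding $j$ satisfies the hypotheses of Lemma 4.2.2. ∎

## 5. Brauer restriction of Yu's types

In this section we attach idempotents to Yu's types and compute their images under $\mathrm{Br}$.

### 5.1. The setting

A *datum* $\mathfrak d$ consists of:

- tame twisted Levis $G^0\subset\dots\subset G^d=G$, with repetitions allowed;
- a point $x$ in the building of $G^0$, and numbers $0<r_0<\dots<r_{d-1}$;
- finite order complex characters $\phi_i$ of $G^i(F)$, trivial on the image of $G^i_{\rm sc}(F)$.

For $i<d$ we require $\phi_i$ to be generic. That is, $\phi_i$ is trivial on $G^i_{x,r_i+}$ and is given on $G^i_{x,r_i}$ by an invariant functional $X_i$ satisfying conditions GE1 and GE2 of [Yu01, §8] relative to $G^{i+1}$. We do not require $x$ to be a vertex or $Z(G^0)/Z(G)$ to be anisotropic.

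For a tame extension $E/F$, composing $\phi_i$ with the norm $G^i(E)/G^i_{\rm sc}(E)\to G^i(F)/G^i_{\rm sc}(F)$ gives a datum $\mathfrak d_E$ with the same functionals $X_i$. Indeed, this can be checked on a tame maximal torus, where the norm induces the trace on Moy–Prasad quotients.

Let $\mathsf G$ be the connected reductive quotient of $G^0$ at $x$, and put
$$J=G^0_{x,0+}\prod_{i<d}G^{i+1}_{x,r_i/2},\qquad K_+=G^0_{x,0+}\prod_{i<d}G^{i+1}_{x,r_i/2+},\qquad K=G^0_{x,0}J.$$
Then $K/J=\mathsf G(\mathbf F_q)$. Yu defines a character $\widehat\phi=\prod\widehat\phi_i$ of $K_+$; let $e_{\mathfrak d}$ be its idempotent. The commutator pairing of $\widehat\phi$ makes $V=J/K_+$ a symplectic space. The form is the trace of the $\mathbf F_q$-bilinear form given by the $X_i([\cdot,\cdot])$.

Let $\kappa$ be Yu's untwisted Weil–Heisenberg representation of $K$, and put $\nu_\kappa=\operatorname{tr}\kappa/\dim\kappa$. It has the following properties.

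- **(K1)** $\kappa|_J$ is the unique irreducible representation containing $\widehat\phi$.
- **(K2)** On $G^0_{x,0}$, the function $\nu_\kappa$ is $\prod\phi_i$ times the normalized character of the Weil representation of $V$ [Ger77].

The values in (K2) are $\ell$-adic units, since the Weil character at $g$ has squared absolute value $|V^g|$. Hence (K1) and (K2) determine $\kappa$, also modulo $\ell$.

For a smooth representation $\pi$ over $\overline{\mathbf Q}_\ell$, $\overline{\mathbf Z}_\ell$ or $\overline{\mathbf F}_\ell$, we have $e_{\mathfrak d}\pi=\kappa\otimes\pi_x$, where $\pi_x=\operatorname{Hom}_J(\kappa,\pi)$ is a representation of $\mathsf G(\mathbf F_q)$. The operators $\kappa(j)$, for $j$ running over representatives of $V$, form an orthogonal basis of $\operatorname{End}\kappa$. It follows that for $c$ in the group algebra of $\mathsf G(\mathbf F_q)$, the function
$$g\mapsto \operatorname{vol}(K_+)^{-1}\,\nu_\kappa(g^{-1})\,c(gJ)\qquad(g\in K)\tag{5.1.1}$$
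acts on $\pi$ as $e_{\mathfrak d}$ followed by $1\otimes c$. Taking $c=e_{\mathcal X}$ and $c=b_{\mathcal X}$ defines idempotents $e_{\mathfrak d,\mathcal X}$ and $b_{\mathfrak d,\mathcal X}$. The second is $\ell$-integral by (L1).

**Lemma 5.1.1.** *If $\pi$ is irreducible over $\overline{\mathbf F}_\ell$ and $b_{\mathfrak d,\mathcal X}\pi\ne0$, then there is an irreducible complex $\Pi$ with $e_{\mathfrak d,\mathcal X}\Pi\ne0$ and $\rho(\Pi)\equiv\rho(\pi)$.*

*Proof.* By (L2), $\pi$ is a quotient of $\text{c-Ind}_K^{G(F)}(\kappa\otimes L)$ for a lattice $L$ in a member of $\mathcal X$. Apply Lemma 3.2.2. ∎

### 5.2. Torus-character pairs

A maximal torus $\mathsf T\subset\mathsf G$ lifts to an unramified torus $T_0\subset G^0$, uniquely up to $G^0_{x,0+}$-conjugacy. Then $T=Z_{G^0}(T_0)$ is a tame maximal torus with maximal unramified subtorus $T_0$. We have $T(F)_0=T_0(F)_0T(F)_{0+}$ and $T(F)_0/T(F)_{0+}=\mathsf T(\mathbf F_q)$. All these tori are conjugate over $F^{\rm unr}$, so the integer $n$ of §1.1 depends only on $\mathfrak d$.

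The space $V$ is an orthogonal sum of root spaces $V_\alpha$, indexed by certain orbits of $W_F\times\{\pm1\}$ on the roots of $T$. Write $k_\alpha\supset k_{\pm\alpha}$ for the residue fields of the fields of definition of $\alpha$ and $\{\pm\alpha\}$. There are three cases for the action of $t\in T(F)_0$.

- If $\alpha$ is asymmetric, then $V_\alpha=k_\alpha\oplus k_\alpha$ and $t$ acts by $(\alpha(t),\alpha(t)^{-1})$. Let $\epsilon_\alpha(t)$ be the quadratic character of $k_\alpha^\times$ at $\alpha(t)$, and put $q_\alpha=|k_\alpha|$.
- If $\alpha$ is unramified symmetric, then $V_\alpha=k_\alpha$ and $t$ acts by $\alpha(t)$, which lies in the norm-one group $k_\alpha^1$. Let $\epsilon_\alpha(t)$ be the quadratic character of $k^1_\alpha$ at $\alpha(t)$, and put $q_\alpha=-|k_{\pm\alpha}|$.
- If $\alpha$ is ramified symmetric, then $t$ acts trivially. Put $\epsilon_\alpha=1$.

By [Ger77, Corollary 4.8.1], the normalized Weil character of $t$ on $V_\alpha$ is
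$$1\ \text{ if $t$ acts trivially},\qquad \epsilon_\alpha(t)/q_\alpha\ \text{ otherwise}.\tag{5.2.1}$$
The product $\epsilon_\sharp=\prod\epsilon_\alpha$ is the restriction to $T(F)_0$ of the character so named in [FKS23, Definition 3.1].

**Definition 5.2.1.** Let $\Theta(\mathfrak d,\mathcal X)$ be the set of pairs $(T,\theta)$ in which $T$ comes from a pair $(\mathsf T,\vartheta)\in\mathcal X$, and $\theta$ is a character of $T(F)$ with $\theta|_{T(F)_0}=\vartheta\,\epsilon_\sharp\prod\phi_i$.

For $E/F$ unramified, let $\mathcal X_E$ be the series attached to the same element of the dual group. It contains the pairs $(\mathsf T,\vartheta\circ\mathrm{Nm})$.

**Lemma 5.2.2.** *Let $(T,\theta)\in\Theta(\mathfrak d,\mathcal X)$.*

1. *For $E/F$ unramified, $(T_E,\theta\circ\mathrm{Nm})\in\Theta(\mathfrak d_E,\mathcal X_E)$.*
2. *The conjugacy class of $\varphi_\theta|_{I_F}$ depends only on $\mathfrak d$ and the geometric conjugacy class of $(\mathsf T,\vartheta)$.*
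3. *The centralizer of $\varphi_\theta(P_F)$ is the Levi subgroup $\widehat{G^0}\supset\widehat T$, also modulo $\ell$.*

*Proof.* (1) Let $k'$ be a sufficiently large finite extension of $\mathbf F_q$. In the first two cases above, the character $\epsilon_\alpha\circ\mathrm{Nm}$ of $\mathsf T(k')$ is the quadratic character of $k'^\times$ composed with $\sum_{0\le i<f}\mathrm{Fr}^i\alpha$, where $f=[k_{\pm\alpha}:\mathbf F_q]$. So $\epsilon_\sharp\circ\mathrm{Nm}$ is obtained by summing one weight from each opposite pair of weights in $V\otimes k'$. This description is the same over $E$, and norms of finite tori are surjective.

(2) Geometrically conjugate pairs become conjugate under $G^0(E)_{x,0}$ for some unramified $E$. Use (1) and Corollary 4.2.3(1).

(3) Let $F'$ be a tame splitting field of $T$. A Weyl element fixes $\varphi_\theta|_{P_F}$ if and only if it fixes the character $\prod\phi_{i,F'}$ of $T(F')_{0+}$. Each $\phi_{i,F'}$ is trivial on the coroots of $G^i$. So if an element of the Weyl group of $G^{i+1}$ fixes the product, then it fixes $\phi_{i,F'}$ on $T(F')_{r_i}$, and it lies in the Weyl group of $G^i$ by GE2. By descending induction, the stabilizer is the Weyl group of $G^0$.

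The centralizer is generated by $\widehat T$, lifts of this stabilizer, and the root groups centralizing $\varphi_\theta(P_F)$. These root groups include those of $\widehat{G^0}$. There are no others, since the corresponding reflections lie in the stabilizer. ∎

### 5.3. Two technical lemmas

**Lemma 5.3.1.** *Let $\pi$ be an irreducible complex representation. The orders of the series occurring in $\pi_x$ all have the same odd part.*

*Proof.* If $\tau,\tau'$ occur in $\pi_x$, then some $g\in G(F)$ intertwines $\kappa\otimes\tau$ with $\kappa\otimes\tau'$. It intertwines $\widehat\phi$, so it lies in $KG^0(F)K$ [Yu01, Proposition 4.1 and Theorem 9.4]. We may assume $g\in G^0(F)$. Put $R=G^0_{x,0}\cap G^0_{gx,0}$.

The representation $\kappa$ is a tensor product with one Heisenberg factor for each of Yu's groups $J^i$. The group $J^i\cap{}^gJ^i$ acts trivially on $\tau$ and ${}^g\tau'$, and by matching characters on the other factors and their $g$-conjugates. Its intertwiners between the $i$th factor and its $g$-conjugate form a line [Yu01, Proposition 12.3], on which $R$ acts by a sign character [FKS23, §4.1]. None of these results uses ellipticity or that $x$ is a vertex. Thus $\operatorname{Hom}_R(\chi\otimes\tau,{}^g\tau')\neq0$ for a sign character $\chi$.

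The images of $R$ in the reductive quotients at $x$ and $gx$ are parabolic subgroups with a common Levi quotient $\mathsf L(\mathbf F_q)$. The kernel of $R\to\mathsf L(\mathbf F_q)$ is generated by $R\cap G^0_{x,0+}$ and $R\cap G^0_{gx,0+}$, and $\chi$ is trivial on it because $p\neq2$. So the Harish-Chandra restrictions of $\tau$ and ${}^g\tau'$ to $\mathsf L$ share a constituent up to $\chi$. Harish-Chandra induction preserves the order of a series. ∎

**Lemma 5.3.2.** *Let $L$ be a $\overline{\mathbf Z}_\ell$-lattice in a representation $\tau$ of $\mathsf G(\mathbf F_q)$ whose series all have order prime to $\ell$. Suppose $\langle\tau,R_{\mathsf T}\vartheta\rangle\neq0$ for some $\vartheta$, and let $s\in\mathsf T(\mathbf F_q)$ have order $\ell$. Then $L$ is not projective over $\langle s\rangle$.*

*Proof.* The function $f=\sum_\vartheta\langle\tau,R_{\mathsf T}\vartheta\rangle\vartheta$ is nonzero, and it is invariant under translation by elements of $\ell$-power order. So $f(t)\neq0$ for some $t$ with $\ell$-part $s$. By the Deligne–Lusztig character formula [DM91, Proposition 12.2], $f(t)$ is a linear combination of values $\operatorname{tr}\tau(tu)$, with $u$ unipotent and commuting with $t$. Hence $\operatorname{tr}\tau(sy)\ne0$ for some $y$ of order prime to $\ell$ commuting with $s$.

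If $L$ were projective over $\langle s\rangle$, then so would be each eigenspace of $y$, and $s$ would have trace zero on each of them. This is a contradiction. ∎

### 5.4. Calculation of the Brauer restriction

We consider two kinds of automorphism $\sigma$ of order $\ell$.

- *Base change:* $\sigma$ generates $\operatorname{Gal}(E/F)$ and acts on $\operatorname{Res}_{E/F}G_E$, which carries the datum $\mathfrak d_E$. The fixed group carries the datum $\mathfrak d$.
- *Descent:* $\sigma$ is conjugation by $s\in S(F)$, where $S$ is a subtorus of one of the tori $T_0$ and $H=Z_G(s)=Z_G(S)$. The fixed group carries the datum $\mathfrak d_H$ formed by the groups $G^i\cap H$ and the restrictions of the $\phi_i$. Conditions GE1 and GE2 are inherited because $H$ is a twisted Levi.

In both cases, $K_+^\sigma$ and $J^\sigma$ are the corresponding groups for the fixed subgroup. This holds for each Moy–Prasad factor by tame descent, and for their products by coprime action. The same is true of $K$, provided that $E/F$ is unramified in the first case. By its definition, $\widehat\phi$ restricts to $\widehat\phi_H$, and $\widehat\phi_E$ restricts to $\widehat\phi^{\,\ell}$. By (K1) and (K2), the function $\nu_\kappa$ is $\sigma$-invariant.

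**Lemma 5.4.1.** *Modulo $\ell$, the function $\nu_\kappa|_{K^\sigma}$ is the normalized character of a representation $\kappa'$ of $K^\sigma$ which extends the Heisenberg representation of $J^\sigma$ over $\widehat\phi|_{K_+^\sigma}$.*

*Proof.* Let $A$ be the algebra of $\overline{\mathbf F}_\ell$-valued functions on $J$ cut out by the idempotent of $\widehat\phi$. By (K1), $\kappa$ identifies $A$ with $\operatorname{End}\kappa$. The element corresponding to $\kappa(g)$, for $g\in K$, is
$$a_g(j)=\operatorname{vol}(K_+)^{-1}\nu_\kappa(gj^{-1}).$$
It is $\sigma$-invariant when $g\in K^\sigma$. Since $\mathrm{Br}$ is multiplicative, $g\mapsto\mathrm{Br}(a_g)$ is a homomorphism from $K^\sigma$ to the units of the analogous matrix algebra for $J^\sigma$. Call it $\kappa'$.

For $g\in J^\sigma$, the element $a_g$ is the translate by $g$ of the idempotent, so $\kappa'$ extends the Heisenberg representation. Evaluating at $j=1$ and using $\operatorname{vol}(K_+)\equiv\operatorname{vol}(K_+^\sigma)$ gives $\nu_{\kappa'}(g)=\nu_\kappa(g)$. ∎

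Thus $\mathrm{Br}$ sends the function (5.1.1) for $(\kappa,c)$ to the function (5.1.1) for $\kappa'$ and the restriction of $c$.

**Proposition 5.4.2.**

1. *For base change, $\mathrm{Br}(e_{\mathfrak d_E})=e_{\mathfrak d}^{(\ell)}$.*
2. *If moreover $E/F$ is unramified and $\ell\nmid 2|\mathsf G(\mathbf F_{q^\ell})|$, then $e_{\mathfrak d,\mathcal X}^{(\ell)}$ is a summand of the idempotent $\mathrm{Br}(e_{\mathfrak d_E,\mathcal X_E})$.*
3. *For descent, assume $q>3$, and suppose $a\ell\equiv1$ modulo $2p$ and the orders of $\mathcal X$ and the $\phi_i$. Let $\mathfrak d'$ be $\mathfrak d_H$ with its characters raised to the power $a$. Then $\mathrm{Br}(b_{\mathfrak d,\mathcal X})$ is a sum of idempotents $b^{(\ell)}_{\mathfrak d',\mathcal Y}$, for series $\mathcal Y$ such that*
$$(T,\eta)\in\Theta(\mathfrak d',\mathcal Y)\ \Longrightarrow\ (T,\eta^\ell)\in\Theta(\mathfrak d,\mathcal X).$$

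*Proof.* Part (1) restates that $\widehat\phi_E$ restricts to $\widehat\phi^{\,\ell}$.

(2) The trace form of an odd-degree extension of finite fields has an orthonormal basis. So $V_E=V\otimes\mathbf F_{q^\ell}$ is $\mathsf G(\mathbf F_q)$-equivariantly an orthogonal sum of $\ell$ copies of $V$. By (K2), $\nu_{\kappa_E}=\nu_\kappa^\ell$ on $G^0_{x,0}$, whence $\kappa'=\kappa^{(\ell)}$. Now apply (L3), noting that $(\vartheta^\ell)^+=\vartheta\circ\mathrm{Nm}$.

(3) By Schur's lemma, $\kappa'=\kappa_H\otimes\chi$ for a character $\chi$ of $\mathsf H(\mathbf F_q)$, where $\mathsf H=\mathsf G^\sigma$. Since $q>3$, the character $\chi$ is trivial on unipotent elements.

On a maximal torus of $\mathsf H$, the character $\chi=\nu_\kappa/\nu_{\kappa_H}$ is the product of the factors (5.2.1) with $\alpha(s)\ne1$. For such $\alpha$, the group $k_\alpha^\times$ or $k_\alpha^1$ has order $|q_\alpha-1|$ and contains the element $\alpha(s)$ of order $\ell$. So $q_\alpha\equiv1\pmod\ell$, and therefore $\chi=\epsilon_\sharp^G\epsilon_\sharp^H$ on every maximal torus.

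By (L3), $\mathrm{Br}(b_{\mathfrak d,\mathcal X})$ is thus a sum of idempotents $b_{\mathfrak d_H,\mathcal Z}$, where every pair in $\mathcal Z$ has the form $(\mathsf T,\vartheta\epsilon^G_\sharp\epsilon_\sharp^H)$ with $(\mathsf T,\vartheta)\in\mathcal X$. This gives $\Theta(\mathfrak d_H,\mathcal Z)\subset\Theta(\mathfrak d,\mathcal X)$. Finally, all the constructions commute with automorphisms of the coefficients. Hence $b_{\mathfrak d_H,\mathcal Z}=b^{(\ell)}_{\mathfrak d',\mathcal Y}$, where $\mathcal Y$ is obtained by raising the characters in $\mathcal Z$ to the power $a$. ∎

## 6. Functoriality for the Fargues–Scholze correspondence

In this section we carry out the induction. We use (FS2) without comment to change the coefficient prime.

### 6.1. Descent to unramified twisted Levis

**Theorem 6.1.1.** *Let $\mathfrak d$ satisfy (A) or (B). If $\pi$ is an irreducible complex representation with $e_{\mathfrak d,\mathcal X}\pi\neq0$, then $\rho(\pi)\approx\varphi_\theta$ for some $(T,\theta)\in\Theta(\mathfrak d,\mathcal X)$.*

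The proof occupies this section. The following proposition is the inductive step.

**Proposition 6.1.2.** *Suppose that $T_0$ is not central in $G$. Assume the conclusion of Theorem 6.1.1 for all data $\mathfrak d'$ obtained from $\mathfrak d_E$ as in Proposition 5.4.2(3), with $E/F$ unramified and $H\subsetneq G_E$. Then it holds for $\mathfrak d$.*

*Proof.* By Lemma 3.2.1 we may assume that $\pi$ is everywhere integral. Put $\varphi=\rho(\pi)$, and let $\mathcal N$ be the normalizer of $\varphi(I_F)$ in $\widehat G\rtimes W_0$. Its identity component is the connected centralizer of $\varphi(I_F)$.

Choose $D$ as in Lemma 3.1.3, large enough to bound the orders of the torsion elements of $\mathrm{GL}_{\operatorname{rk}G}(\mathbf Z)$. Put $m=(q^{D!}-1)^{\operatorname{rk}G}$. Choose $B\ge\max(p,m,\operatorname{rk}G+1)$ which also bounds the orders of the $\phi_i$ and the order of the torsion in the quotient of $X^*(T_0)$ by any set of roots. Call a prime *large* if it exceeds $B$. No large prime divides $|\varphi(I_F)|$ or the order of $\mathcal X$.

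*Step 1. Base change.* By Dirichlet's theorem, choose a large prime $\ell_1\equiv1\pmod{|\pi_0(\mathcal N)|}$. Let $E/F$ be unramified of degree $\ell_1$, and put $Q=q^{\ell_1}$.

Since $Q\equiv q\pmod{\ell_1}$, the prime $\ell_1$ does not divide $Q^{D!}-1$. So it divides neither $|\mathsf G(\mathbf F_Q)|$ nor, by Lemma 3.1.3, the order of the inertial image of any semisimple parameter over $E$.

Take a constituent of $\pi$ modulo $\ell_1$ on which $e_{\mathfrak d,\mathcal X}\ne0$. Proposition 5.4.2(2) and Corollary 4.1.2(1) give an irreducible representation $\Pi$ of $G(E)$ with $e_{\mathfrak d_E,\mathcal X_E}\Pi\ne0$ and $\rho(\Pi)\equiv\varphi|_{W_E}$. By Lemma 3.1.2,
$$\rho(\Pi)\approx\varphi|_{W_E}.\tag{6.1.1}$$
By Lemma 3.2.1, we may keep (6.1.1) and assume that $\Pi$ is everywhere integral.

*Step 2. A torsion element.* Choose $(\mathsf T,\vartheta)\in\mathcal X_E$ with $\langle\Pi_x,R_{\mathsf T}\vartheta\rangle\neq0$, and let $T_0\subset G^0_E$ lift $\mathsf T$. The torus $(T_0\cap G_{\rm der})^\circ_{\rm red}$ is nontrivial. The number of $\mathbf F_Q$-points of its reduction is at least $Q-1>m$, and it divides $(Q^{D!}-1)^{\operatorname{rk}G}$.

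For a prime $b\le B$, the numbers $Q^{D!}-1$ and $q^{D!}-1$ have the same $b$-adic valuation, since $\ell_1\nmid b(b-1)$. So the part of the number of points supported at such primes is at most $m$. Hence $(T_0\cap G_{\rm der})(E)$ contains an element $s$ of large prime order $\ell$. It is not central, as $\ell>\operatorname{rk}G+1$.

The group $H=Z_{G_E}(s)$ is connected, because its component group is an $\ell$-group and a subquotient of the Weyl group. Let $S$ be the maximal subtorus of $T_0$ killed by the roots $\alpha$ with $\alpha(s)=1$. The choice of $B$ gives $s\in S(E)$, so $H=Z_{G_E}(S)$.

*Step 3. Descent modulo $\ell$.* Let $\Lambda\subset\Pi$ be a stable lattice, and put $e=b_{\mathfrak d_E,\mathcal X_E}$. Then $e\Lambda=\kappa_E\otimes L$, where $L=b_{\mathcal X_E}\Lambda_x$. By Lemma 5.3.1, all series in $\Pi_x$ have order prime to $\ell$. So $L$ is not projective over $\langle s\rangle$, by Lemma 5.3.2. Since $L$ is a summand of $\kappa_E^\vee\otimes e\Lambda$, the lattice $e\Lambda$ is not projective either.

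Corollary 4.1.2(2) and Proposition 5.4.2(3) give an irreducible $\overline{\mathbf F}_\ell$-representation $\pi_H$ of $H(E)$ with $b_{\mathfrak d',\mathcal Y}\pi_H\ne0$ and $\rho(\Pi)\equiv\psi\circ\rho(\pi_H)$. Lemma 5.1.1 gives a complex $\Pi_H$ with $e_{\mathfrak d',\mathcal Y}\Pi_H\neq0$ and $\rho(\Pi_H)\equiv\rho(\pi_H)$.

By assumption, $\rho(\Pi_H)\approx\varphi^H_\eta$ for some $(T',\eta)\in\Theta(\mathfrak d',\mathcal Y)$. Twisting $\eta$ by a character trivial on the maximal bounded subgroup preserves this relation, so we may take $\eta$ of finite order. Lemma 3.1.2 and Corollary 4.2.3(2) now give, over $\overline{\mathbf F}_\ell$,
$$\psi\circ\rho(\pi_H)\approx\psi\circ\varphi^H_\eta\sim\varphi_{\theta'},$$
where $\theta'$ agrees with $\eta^\ell$ on $T'(E)_0$.

Replace $\theta'$ by its Teichmüller lift. Then $(T',\theta')\in\Theta(\mathfrak d_E,\mathcal X_E)$ by Proposition 5.4.2(3). By (6.1.1), the prime $\ell$ does not divide $|\rho(\Pi)(I_F)|$. So Lemma 3.1.2 yields $\rho(\Pi)\approx\varphi_{\theta'}$ over $\mathbf C$.

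*Step 4. Return to $F$.* Every pair in $\mathcal X_E$ is conjugate to the base change of a pair in $\mathcal X$. Indeed, in the notation of §2.4, the maximal tori of $Z(t)^\circ$ are classified by a Frobenius coset of its Weyl group. Base change is the $\ell_1$th power map, which is a bijection between the two cosets as $\ell_1>\operatorname{rk}G+1$.

So we may assume that $T'=T_E$ and $\theta'=\theta\circ\mathrm{Nm}$ on $T(E)_0$, for some $(T,\theta)\in\Theta(\mathfrak d,\mathcal X)$. By (6.1.1) and Corollary 4.2.3(1), we may conjugate $\varphi$ so that
$$\varphi|_{I_F}=\varphi_\theta|_{I_F},\qquad \varphi(\mathrm{Fr})^{\ell_1}\in\mathcal N^\circ\, u\,\varphi_\theta(\mathrm{Fr})^{\ell_1}\quad\text{for some }u\in\widehat T^{I_F}.$$
Both Frobenius images lie in $\mathcal N$, and the $\ell_1$th power map is the identity on $\pi_0(\mathcal N)$. Hence $\varphi(\mathrm{Fr})\in\mathcal N^\circ u\,\varphi_\theta(\mathrm{Fr})$. This says that $\varphi\approx\varphi_{\theta\delta}$ for a character $\delta$ trivial on $T(F)_0$. ∎

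### 6.2. The totally ramified case

If $T_0$ is central in $G$, then $G^0=T$, and $\mathcal X$ consists of a single character.

**Lemma 6.2.1.** *Suppose $T_0$ is central, and let $(T,\theta)\in\Theta(\mathfrak d,\mathcal X)$. If $e_{\mathfrak d,\mathcal X}\pi\ne0$ and $\rho(\pi)|_{P_F}\sim\varphi_\theta|_{P_F}$, then the conclusion of Theorem 6.1.1 holds for $\pi$.*

*Proof.* Conjugate so that the two restrictions are equal. For $w\in W_F$, the element $\rho(\pi)(w)\varphi_\theta(w)^{-1}$ centralizes $\varphi_\theta(P_F)$, so it lies in $\widehat T$ by Lemma 5.2.2(3). Thus $\rho(\pi)=\varphi_{\theta'}$, where $\theta'=\theta$ on $T(F)_{0+}$.

The cochain defining $j_T$ takes values in $\widehat G_{\rm der}$. So by (FS1), $\theta'$ agrees on $T_0(F)$ with the central character of $\pi$. On $T_0(F)_0$ this central character is $\theta$. Hence $\theta'=\theta$ on $T(F)_0=T_0(F)_0T(F)_{0+}$. ∎

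*Proof of Theorem 6.1.1.* We treat in turn the data with $n=1$, those satisfying (A), and those satisfying (B). Each class is preserved by the passage from $\mathfrak d$ to $\mathfrak d'$ in Proposition 6.1.2. So in each case, by induction on $\dim G$, we may assume that $T_0$ is central. By Lemma 6.2.1, it then suffices to compute $\rho(\pi)|_{P_F}$.

*The case $n=1$.* Here $G=T$, and (FS1) applies.

*Case (A).* Let $E=F(\mu_n,\varpi^{1/n})$ for a uniformizer $\varpi$. By (A), $E/F$ is a tower of cyclic extensions of prime degrees different from $p$. Let $F'/F$ be the first step, of degree $\ell$.

Make $\pi$ everywhere integral by Lemma 3.2.1, and take a constituent modulo $\ell$ on which $e_{\mathfrak d}\ne0$. Proposition 5.4.2(1), Corollary 4.1.2(1) and Lemma 3.1.2(1) give an irreducible complex representation of $G(F')$ on which $e_{\mathfrak d_{F'}}\ne0$, and whose parameter agrees with $\rho(\pi)$ on $P_{F'}=P_F$.

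Repeating this, we obtain such a representation $\Pi$ of $G(E)$. The torus $T\cap G_{\rm der}$ is unramified over $E$, so $\mathfrak d_E$ has $n=1$. The previous case, applied to any series in $\Pi_x$, gives $\rho(\Pi)|_{P_F}\sim\varphi_\theta|_{P_F}$.

*Case (B).* Suppose first that $G$ is absolutely simple. The primes dividing $n$ then divide the order of the Weyl group, and the prime divisors of that order form an initial segment of the primes. So $p$ exceeds every prime factor of $n$, and (A) holds.

In general, $G_{\rm sc}$ is a product of tame Weil restrictions of absolutely simple groups. Pulling back $\mathfrak d$ gives a datum for each of these groups, since GE2 follows from GE1 under (B) [Yu01, Lemma 8.1]. Apply case (A) to the factors of a constituent of $\pi|_{G_{\rm sc}(F)}$ containing the pullback of $\widehat\phi$. By (FS1), after conjugation, $\rho(\pi)|_{P_F}$ and $\varphi_\theta|_{P_F}$ agree in $\widehat G_{\rm ad}$.

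They also agree in $\widehat G/\widehat G_{\rm der}$, by compatibility with central characters. So they differ by a homomorphism $P_F\to Z(\widehat G_{\rm der})$. This is trivial, since the target has order prime to $p$. ∎

## 7. Calculation of Fargues–Scholze parameters

In this section we translate Theorem 6.1.1 into Kaletha's normalization.

### 7.1. Kaletha's parameters

We recall the definitions from [Kal21b] and [CF26a, §7.2]. Let $\Psi=((G^i),x,(r_i),\tau,(\phi_i))$. Then $\pi(\Psi)$ is compactly induced from $\epsilon\otimes\kappa\otimes\tau$, where $\epsilon$ is the sign character of [FKS23].

The pair attached to $\Psi$ is $(T,\theta_\Psi)$, with $T$ as in §5.2 and $\theta_\Psi=\vartheta\prod\phi_i$. Here $\vartheta$ has depth zero, and $\tau|_{\mathsf G(\mathbf F_q)}$ has a constituent in the series of $(\mathsf T,\vartheta)$. Over $\overline{\mathbf F}_\ell$, this refers to the idempotent $b_{\mathcal X}$ of the Teichmüller lift.

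The datum is *non-singular* if $\vartheta\circ\mathrm{Nm}\circ a^\vee$ is nontrivial on units for every root $a$ of $T_0$ in $G^0$, the norm being taken from a splitting field of $T_0$. In that case $T$ is elliptic, the series of $(\mathsf T,\vartheta)$ contains a single conjugacy class of pairs, and $\tau$ occurs in the Deligne–Lusztig induction of the character $\vartheta$ of $T(F)$.

The parameters $\rho_I^{\rm Kal}$ and $\rho^{\rm Kal}$ are given by ${}^Lj\circ{}^L\theta_\Psi$, where ${}^Lj$ is formed with the $\chi$-data of [FKS23, §4.2]. These are minimally ramified on the roots of $G^0$. For a root $\alpha$ of $G^{i+1}$ outside $G^i$, they have the form $\chi_{\alpha_i}\circ\mathrm{Nm}_{F_\alpha/F_{\alpha_i}}$, where $\alpha_i=\alpha|_{Z(G^i)^\circ}$ and $\chi_{\alpha_i}$ is minimally ramified.

**Lemma 7.1.1.** *There is a character $\zeta$ of $T(F)$ such that ${}^Lj\circ{}^L\theta\sim\varphi_{\theta\zeta}$ for all $\theta$, and $\zeta=\epsilon\,\epsilon_\sharp$ on $T(F)_0$.*

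*Proof.* Let $\zeta_\alpha$ be the ratio of the two sets of $\chi$-data. By the formula for a change of $\chi$-data [LS87, §§2.5–2.6 and 3.3], we may take $\zeta(t)$ to be the product over orbits of $\zeta_\alpha(\alpha(t))$ for asymmetric $\alpha$, and of $\zeta_\alpha(y)$ for symmetric $\alpha$, where $y/\bar y=\alpha(t)$.

Let $t\in T(F)_0$. If $\alpha$ is ramified symmetric, then $y$ can be taken to be a principal unit, so the factor is $1$. Otherwise $\zeta_\alpha$ is evaluated on a unit. On units it is trivial unless $\alpha_i$ is ramified symmetric, in which case it is the quadratic character of $k_\alpha^\times$ raised to the power $e(F_\alpha/F_{\alpha_i})$. Thus $\zeta(t)=\epsilon_{\flat,0}(t)$ in the notation of [FKS23, Definition 3.1].

By [FKS23, Theorem 3.4], $\epsilon(t)$ is the product of $\epsilon_\sharp(t)\epsilon_{\flat,0}(t)$ with factors indexed by the ramified symmetric roots with $\alpha(t)\equiv-1$. There are no such roots for $t\in T(F)_0$. ∎

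The next lemma concerns only the explicit parameter. Compare [Kal21b, §4.1] and [CF26a, §10.1].

**Lemma 7.1.2.** *Let $\lambda=\rho_I^{\rm Kal}(\Psi)$, with reduced connected centralizer $S_\Psi$.*

1. *The parameter $\lambda$ is semisimple, and $\widehat S$ is a maximal torus of the reductive group $S_\Psi$. We have $S_\Psi=\widehat S$ if and only if $\Psi$ is non-singular.*
2. *If $\Psi$ is non-singular, then every $\varphi_\theta$ extending $\lambda$ is irreducible. If $\Psi$ is singular, then no parameter extending $\lambda$ is irreducible.*

*Proof.* (1) By Lemma 5.2.2(3), the centralizer of $\lambda(P_F)$ is $\widehat{G^0}$. The $\chi$-data outside $G^0$ are inflated from its center, so ${}^Lj$ factors through ${}^LG^0$ [Kal21a, §6]. The parameters of the $\phi_i$ are central in $\widehat{G^0}$. By Lemma 4.2.1 for $G^0$, the element $\lambda(\gamma)$ therefore acts on $\widehat{G^0}$ as a pinned automorphism followed by conjugation by $t$, where ${}^L\vartheta(\gamma)=t\rtimes\gamma$.

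This automorphism preserves a Borel pair, so the $\widehat{G^0}$-class of $\lambda(\gamma)$ is closed [Spa82, II.1.15]. The orbit of $\lambda|_{P_F}$ is also closed. Hence the orbit of $\lambda$ is closed, which means that $\lambda$ is semisimple [BMR05].

By [St68, §8], the reduced connected fixed group of the automorphism is reductive with maximal torus $\widehat S$. It has a root exactly when $a^\vee(t)=1$ for some coroot $a^\vee\in X_*(T_0)$ of the possibly non-reduced relative root system. By class field theory, $a^\vee(t)=1$ if and only if $\vartheta\circ\mathrm{Nm}\circ a^\vee$ is trivial on units.

(2) Suppose that $\Psi$ is non-singular and that $\varphi_\theta$ normalizes a parabolic subgroup. Since $\lambda$ is semisimple, the parabolic is defined by a cocharacter $\mu$ of $S_\Psi=\widehat S$. It is also defined by each Frobenius translate of $\mu$, hence by the sum of these translates. That sum is central because $T$ is elliptic. So the parabolic is $\widehat G$.

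If $\Psi$ is singular, then the image of Frobenius normalizes a Borel subgroup of $S_\Psi$ [St68, Theorem 7.2]. The whole parameter normalizes its unipotent radical, which is nontrivial. By the Borel–Tits theorem, it normalizes a proper parabolic subgroup. ∎

### 7.2. The main calculation

*Proof of Theorem 1.1.1.* We first attach a datum $\mathfrak d$ to $\Psi$. If $k=\overline{\mathbf Q}_\ell$, twist the $\phi_i$ by unramified characters to make them of finite order; this changes nothing on compact subgroups. If $k=\overline{\mathbf F}_\ell$, take Teichmüller lifts of the $\phi_i$ and of $\vartheta$. Extend $\vartheta$ to $T(F)$ if necessary.

Let $\mathcal X$ be the series of $(\mathsf T,\epsilon\vartheta)$. By Lemma 7.1.1, the pair $(T,\theta_\Psi\zeta)$ lies in $\Theta(\mathfrak d,\mathcal X)$, and $\varphi_{\theta_\Psi\zeta}$ gives Kaletha's parameter.

*Step 1. Inertia.* If $k=\overline{\mathbf Q}_\ell$, put $\Pi=\pi$. If $k=\overline{\mathbf F}_\ell$, then $b_{\mathfrak d,\mathcal X}\pi\ne0$, and we take $\Pi$ from Lemma 5.1.1. In both cases $e_{\mathfrak d,\mathcal X}\Pi\neq0$.

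Theorem 6.1.1 and Lemma 5.2.2(2) give $\rho(\Pi)|_{I_F}\sim\varphi_{\theta_\Psi\zeta}|_{I_F}$. Both $\rho(\pi)|_{I_F}$ and $\rho_I^{\rm Kal}(\Psi)$ are semisimple, so they are conjugate in either characteristic. With Lemma 7.1.2(1), this proves (1).

*Step 2. Irreducibility.* If $\Psi$ is singular, then $\rho(\pi)$ is reducible by Lemma 7.1.2(2). Assume from now on that $\Psi$ is non-singular. Then $\mathcal X$ has one class of pairs, and the connected centralizer of inertia is $\widehat S\subset\widehat T$. So Theorem 6.1.1 says that $\rho(\Pi)\sim\varphi_{\theta_\Psi\zeta\delta}$ for some $\delta$ trivial on $T(F)_0$.

If $k=\overline{\mathbf F}_\ell$, then $\delta$ is integral because $\rho(\Pi)$ is, and we reduce modulo $\ell$. By Lemma 7.1.2(2), the resulting parameter is irreducible, hence semisimple. In both cases we obtain
$$\rho(\pi)\sim{}^Lj\circ{}^L(\theta_\Psi\delta),\qquad \delta|_{T(F)_0}=1.\tag{7.2.1}$$
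This proves (3) and the second assertion of (2).

It remains to show that $\delta$ can be chosen to factor through the map $T(F)/T(F)_0\to X_{\rm ad}^{\rm Fr}$. Indeed, its class then comes from $\mathrm H^1(W_F/I_F,\operatorname{Hom}(X_{\rm ad},k^\times))=\operatorname{Hom}(X_{\rm ad}^{\rm Fr},k^\times)$ by way of $\operatorname{Hom}(X,k^\times)$, so it vanishes on $W_{F_N}$.

*Step 3. The case where $Z=Z(G)$ is an induced torus.* Write $Y(\cdot)=X_*(\cdot)_{I_F}$. The group $Z(M)$ is a torus. The characters of $Z(M)/Z$ have an $I_F$-stable basis, given by the simple roots outside $M$ for an $I_F$-stable parabolic. So $Y(Z)$ and $Y(Z(M)/Z)$ are torsion-free.

Taking coinvariants is right exact, and it is exact after tensoring with $\mathbf Q$. It follows that $Y(Z(M))$ is an extension of $Y(Z(M)/Z)$ by $Y(Z)$, and that it is the kernel of $Y(T)\to X_{\rm ad}$. Since $T$ is elliptic, $Y(Z(M)/Z)^{\rm Fr}=0$.

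Hence the kernel of $Y(T)^{\rm Fr}\to X_{\rm ad}$ is $Y(Z)^{\rm Fr}$, which is the image of $Z(F)$. The central character of $\pi$ is $\theta_\Psi|_{Z(F)}$, so $\delta$ is trivial on this kernel by (FS1) and (7.2.1).

*Step 4. The general case.* Embed $Z(G)$ in a tame induced torus $\widetilde Z$, and put $\widetilde G=(G\times\widetilde Z)/Z(G)$. We extend $\Psi$ to $\widetilde G$. Extend each $X_i$ to a functional of the same depth; the extension is still invariant and generic. Extend $\phi_i$ first to $G^i(F)\widetilde G^i_{x,r_i}$ using this functional, and then to $\widetilde G^i(F)$. Extend $\phi_d$ arbitrarily. These extensions exist because $\widetilde G^i(F)/G^i_{\rm sc}(F)$ is abelian. Finally, extend $\vartheta$ to a depth-zero character $\widetilde\vartheta$ of $\widetilde T(F)$.

The Deligne–Lusztig variety for $\widetilde G^0$ is a disjoint union of translates of the one for $G^0$. So $\tau$ occurs in the restriction of some constituent $\widetilde\tau$ of the induction of $\widetilde\vartheta$. This gives a non-singular Yu datum $\widetilde\Psi$, and $\pi$ occurs in $\pi(\widetilde\Psi)|_{G(F)}$ by Mackey's formula.

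The $\chi$-data, the group $X_{\rm ad}$ and hypotheses (A) and (B) are the same for $G$ and $\widetilde G$. Apply Step 3 to $\widetilde\Psi$ and compose with ${}^L\widetilde G\to{}^LG$. By (FS1), we obtain (7.2.1) with $\delta$ factoring through $X_{\rm ad}^{\rm Fr}$. ∎
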